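\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{Notation and Conventions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\Def}{Def}
\newcommand{\Deflt}{\Def^{\mathrm{lt}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\NS}{NS}
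\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Flat deformations and limits of PEVs]{Flat Deformations and Limits of Primitive Enriques Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all flat deformations and all klt limits of primitive Enriques varieties of dimension at least six. The Kuranishi space is smooth, and it is the quotient of the germ of a period domain by a complex reflection group. When the singularities are allowed to vary, every connected component of the moduli space of polarized primitive Enriques varieties is a whole arithmetic quotient of a ball or of a domain of type IV. It is projective if the index is not $2$, $3$, $4$ or $6$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Symplectic varieties are among the building blocks of varieties with numerically trivial canonical class, so the moduli theory of the latter has to account for their finite quotients. The free quotients of irreducible holomorphic symplectic (IHS) manifolds are the \emph{Enriques manifolds} of \cite{OS11a,BNWS11}, for which a local Torelli theorem was proved in \cite{OS11b}. Their singular counterparts are the \emph{primitive Enriques varieties} (PEVs) of \cite{DOTX24}. These are the quasi-\'etale quotients $Y=X/G$ of primitive symplectic varieties (PSVs) by nonsymplectic finite group actions. The group $G$ is cyclic, and we call its order $d\geq 2$ the \emph{index} of $Y$.

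Denisi, Tsakanikas and Xie \cite{DTX25} proved that the locally trivial deformations of a PEV are unobstructed, are again PEVs, and satisfy a local Torelli theorem. Locally trivial families do not suffice for a complete moduli theory. Already the periods of Enriques surfaces miss a divisor, along which the K3 cover acquires a node fixed by the involution. In higher dimension, an IHS manifold degenerating with finite monodromy has a smooth filling \cite{KLSV18}, but an automorphism need not extend to it. One is thus led to three questions. What are the flat deformations of a PEV? What are the limits of PEVs? Which space do they form together?

We answer these questions in dimension at least six. We make no assumption on the singularities, the second Betti number or the deformation type of the cover.

\medskip

We first fix some notation. Set $\zeta=e^{2\pi i/d}$, and let $g$ be the generator of $G$ which multiplies the symplectic form $\sigma$ by $\zeta$. We call $(X,g)$ a \emph{covering pair}; see Definition \ref{dfn:pair}. Let $\mu\colon\tX\to X$ be a $\Q$-factorial terminalization, let $(\Lambda,q)$ be the Beauville--Bogomolov--Fujiki lattice of $\tX$, and let $N\subset\Lambda$ be the orthogonal complement of $\mu^*H^2(X,\Q)$. The Namikawa--Weyl group $W$ of $X$ acts on $N$ as a finite reflection group. The automorphism $g$ need not lift to $\tX$, but we will attach to it a coset $W\gamma$ of isometries of $\Lambda$. For an isometry $\gamma$, put
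\[
\Lambda_\zeta=\ker(\gamma-\zeta)\subset\Lambda_\C,\qquad
\D_\gamma=\big\{[\omega]\in\P(\Lambda_\zeta)\mid q(\omega)=0,\ q(\omega,\overline\omega)>0\big\}.
\]
Let $W_\gamma$ be the image in $\GL(\Lambda_\zeta)$ of the stabilizer of $\Lambda_\zeta$ in $W$.

\begin{thm}[The Kuranishi family of a PEV]\label{thm:local}
Let $Y=X/G$ be a primitive Enriques variety of dimension at least four. Assume that $G$ acts freely in codimension two, which is automatic if $\dim Y\geq 6$.
\begin{enumerate}[\normalfont (i)]
\item The space $\Def(Y)$ of flat deformations of $Y$ is smooth. The Kuranishi family is universal and is the quotient of a $G$-equivariant flat projective deformation of $X$. All its fibers are primitive Enriques varieties of index $d$.
\item There is an isometry $\gamma$ of $\Lambda$ of finite order, which extends $g^*$ and normalizes $W$, such that $W_\gamma$ is a complex reflection group and the period map induces an isomorphism of germs
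\[
\Def(Y)\simeq\big(\D_\gamma,[\sigma]\big)/W_\gamma .
\]
\item Let $f_1,\dots,f_r$ be basic invariants of $W$ on $N_\C$, of degrees $d_i$, chosen so that $f_i\circ\gamma=\varepsilon_if_i$. Then
\[
\dim\Def(Y)=\dim\Deflt(Y)+\#\{i\mid\varepsilon_i=\zeta^{d_i}\},
\]
and the $d_i$ with $\varepsilon_i=\zeta^{d_i}$ are the degrees of $W_\gamma$ on $N_\C\cap\Lambda_\zeta$.
\end{enumerate}
\end{thm}

Unlike the group $W$, the group $W_\gamma$ need not be a Weyl group: the Shephard--Todd group $G_{32}$ occurs in every even dimension at least six. The hypothesis on $G$ cannot be dropped in dimension four; see Remark \ref{rem:EPW}.

Our second result concerns limits. Let $C$ be a smooth algebraic curve, let $0\in C$, and set $C^*=C\setminus\{0\}$.

\begin{thm}[Limits of PEVs]\label{thm:limit}
Let $\sX^*\to C^*$ be a polarized family of covering pairs of index $d$ and dimension at least four.
\begin{enumerate}[\normalfont (i)]
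\item After a finite base change, the family extends over $0$ as a polarized family of covering pairs if and only if its local monodromy on $H^2$ is finite. The extension is unique.
\item If $d\notin\{2,3,4,6\}$, then the local monodromy is finite.
\item Let $\sY\to C$ be a flat projective extension of $\sX^*/G$ such that $K_\sY$ is $\Q$-Cartier and the central fiber $Y_0$ is klt. Then $Y_0$ is a primitive Enriques variety of index $d$.
\end{enumerate}
\end{thm}

The two theorems together identify the moduli spaces. Here we regard the covering pair as part of the data of a PEV.

\begin{thm}[Completeness of the moduli spaces]\label{thm:moduli}
Polarized covering pairs of fixed dimension $2n\geq4$, index $d$ and degree, in arbitrary flat families, form a smooth separated Deligne--Mumford stack of finite type. For every connected component $M$ of its coarse space, the period map induces an isomorphism
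\[
M\simeq\Gamma\backslash\D .
\]
Here $\D$ is a domain of type IV if $d=2$ and a complex ball if $d\geq3$, and $\Gamma$ is an arithmetic group. If $d\notin\{2,3,4,6\}$, then $M$ is projective.
\end{thm}

No hyperplanes are removed from $\D$. If a component contains Enriques manifolds, then every period which they miss is attained by a unique singular polarized PEV in that component.

PEVs of dimension at least six also fill up whole connected components of the moduli space of klt varieties with numerically trivial canonical class.

\begin{cor}[Deformations in the large]\label{cor:large}
Let $\sY\to S$ be a flat projective morphism to a smooth connected variety, with klt fibers and $K_\sY$ $\Q$-Cartier. If one fiber is a primitive Enriques variety of dimension at least six, then every fiber is a primitive Enriques variety of the same index.
\end{cor}

Theorems \ref{thm:local}, \ref{thm:limit} and \ref{thm:moduli} are proved in Sections \ref{sec:local}, \ref{sec:limit} and \ref{sec:moduli}. In Section \ref{sec:app} we prove Corollary \ref{cor:large} and decide when the cover of a PEV can be smoothed equivariantly. We also show that Namikawa's rigidity theorem \cite{Nam06} has no Enriques analog: in every even dimension at least six there is a $\Q$-factorial terminal PEV with deformations which are not locally trivial.

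\medskip

We close by relating this to earlier work. Flat deformations of symplectic varieties without a group action are described in \cite{Nam06,Mar10,LMP24}, and we use that description as an input. The group theory which produces $W_\gamma$ is due to Springer \cite{Spr74} and Lehrer--Springer \cite{LS99}. Complex reflection groups appear in this role for cyclic cubic fourfolds in \cite{ACT11}, and degenerations of the associated IHS fourfolds with an automorphism of order three are studied in \cite{BCS19}. For IHS manifolds without a group action, the counterparts of Theorems \ref{thm:limit}(i) and \ref{thm:moduli} are in \cite{KLSV18} and \cite[Chapter 8]{OO21}. We detect canonical limits by the growth of volumes, as in \cite{Wan97,Tos15,Tak15}. The proof of Theorem \ref{thm:moduli} follows the classical plan of showing that a period map is proper and unramified, and it does not use the global Torelli theorem for PSVs \cite{BL22}. We do not determine which indices occur; see \cite{MM26} for recent progress on this question for Enriques manifolds.

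\section{Preliminaries}

\begin{conv}
We work over $\C$ and follow \cite{KM98} for singularities of pairs. Deformations are flat, and Kuranishi spaces are shrunk without mention. A \emph{primitive symplectic variety} is a compact K\"ahler symplectic variety $X$ with $H^1(X,\OO_X)=0$ and $H^0(X,\Omega_X^{[2]})=\C\sigma$. It has rational Gorenstein singularities, and $h^2(X,\OO_X)=1$.
\end{conv}

We use two standard facts throughout. Rational singularities persist under small deformations \cite{Elk78}. Near a projective fiber with rational singularities of a flat proper family $\pi$, the sheaves $R^i\pi_*\OO$ are locally free and commute with base change \cite{DJ74}.

\subsection{Covering pairs}

\begin{dfn}\label{dfn:pair}
A \emph{covering pair} of index $d\geq2$ consists of a projective PSV $X$ of dimension $2n\geq4$ and an automorphism $g$ of order $d$ with $g^*\sigma=\zeta\sigma$. A \emph{polarization} is an ample line bundle $L$ with $g^*L\simeq L$. A \emph{family} of covering pairs is a flat projective morphism with a fiberwise action of $G=\langle g\rangle$ whose fibers are covering pairs. Polarizations of families are taken up to line bundles from the base.
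\end{dfn}

By \cite[Lemma 2.10]{DTX25}, every PEV of dimension at least four is the quotient of a covering pair. The next lemma gives the converse, and shows that the action is free in codimension two when $n\geq3$.

\begin{lem}\label{lem:fixed}
Let $(X,g)$ be a covering pair of dimension $2n$. The fixed locus of each nontrivial element $h\in G$ has dimension at most $n$.
\end{lem}

\begin{proof}
By \cite[Theorem 2.3]{Kal06}, the iterated singular loci stratify $X$ by smooth varieties on which the Poisson bracket is nondegenerate. Let $F$ be a component of the fixed locus, and let $S$ be the stratum containing its generic point. Then $h$ preserves $S$ and multiplies its symplectic form by a constant different from $1$. Hence $F\cap S$ is isotropic in $S$.
\end{proof}

\subsection{Flat deformations of PSVs}

Let $X$ be a projective PSV, and let $\mu\colon\tX\to X$, $\Lambda$ and $N$ be as in the introduction. Then
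\begin{equation}\label{eq:split}
H^{1,1}(\tX)=\mu^*H^{1,1}(X)\oplus N_\C .
\end{equation}
Since $X$ has no vector fields \cite[Lemma 4.6]{BL22}, its Kuranishi family $\sX\to\Def(X)$ is universal, and deformations of $X$ have no automorphisms. Let $Q\subset\P(\Lambda_\C)$ be the quadric $q=0$.

\begin{thm}\label{thm:namikawa}
In this situation the following hold.
\begin{enumerate}[\normalfont (a)]
\item The spaces $\Def(\tX)$ and $\Def(X)$ are smooth of the same dimension. There is a finite surjection $f\colon\Def(\tX)\to\Def(X)$ over which $\mu$ deforms to a morphism of Kuranishi families. The maps $\mu_t\colon\tX_t\to X_{f(t)}$ are bimeromorphic, and they are isomorphisms for general $t$.
\item Every deformation of $\tX$ is locally trivial, the $\tX_t$ are PSVs, and the period map identifies $\Def(\tX)$ with the germ $(Q,[\sigma])$.
\item The map $f$ is the quotient by a finite group $W\subset\mathrm O(\Lambda)$, generated by reflections in vectors of $N$. For general $t$ and $w\in W$, the identifications of $H^2(X_{f(t)})$ with $\Lambda$ given by $\mu_t$ and $\mu_{wt}$ differ by $w$.
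\end{enumerate}
\end{thm}

Part (a) is \cite[Proposition 1 and Theorem 1]{Nam06}. Part (b) is the Main Theorem of \cite{Nam06} together with \cite[Corollary 4.11 and Proposition 5.5]{BL22}. Part (c) is due to Markman \cite{Mar10} when $\tX$ is smooth, and is \cite[Theorem 3.5, Lemma 3.6 and Theorem 3.7]{LMP24} in general. The group $W$ is generated by the reflections in the classes of the $\mu$-exceptional prime divisors.

\subsection{Eigenspaces in reflection cosets}

The following result is due to Lehrer and Springer \cite{LS99}. We include a short proof in the form that we need.

\begin{lem}\label{lem:LS}
Let $W\subset\GL(V)$ be a finite complex reflection group, and let $\phi\in\GL(V)$ have finite order and normalize $W$. Choose basic invariants $f_i$ with $f_i\circ\phi=\eta_if_i$, and choose $w\in W$ such that $E=V^{w\phi}$ has maximal dimension. Let $W_E\subset\GL(E)$ be the image of the stabilizer of $E$ in $W$. Then
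\[
E/W_E\longrightarrow(V/W)^\phi
\]
is an isomorphism. The group $W_E$ is a complex reflection group, with basic invariants the restrictions $f_i|_E$ for which $\eta_i=1$.
\end{lem}

\begin{proof}
The fixed scheme $F=(V/W)^\phi$ is the affine space defined by the equations $f_i=0$ for $\eta_i\neq1$. Its preimage in $V$ is the union of the subspaces $V^{w'\phi}$ with $w'\in W$. Since $F$ is irreducible and $V\to V/W$ is finite, $E$ maps onto $F$.

A general point of $E$ lies in no other $W$-translate of $E$. So two general points of $E$ in the same $W$-orbit lie in the same $W_E$-orbit. Thus $E/W_E\to F$ is finite and birational, and it is an isomorphism because $F$ is normal. The last assertion follows from the Chevalley--Shephard--Todd theorem.
\end{proof}

\section{Flat deformations of PEVs}\label{sec:local}

We first treat deformations of the covering pair. This needs no assumption on the fixed loci.

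\begin{prop}\label{prop:pair}
Let $(X,g)$ be a covering pair.
\begin{enumerate}[\normalfont (i)]
\item There is a universal $G$-equivariant deformation $\sX_B\to B$ of $X$. It is a family of covering pairs over a smooth base, and every polarization of $(X,g)$ extends uniquely to it.
\item There is an isometry $\gamma$ of $\Lambda$ of finite order, extending $g^*$ and normalizing $W$, such that $f$ induces an isomorphism $(\D_\gamma,[\sigma])/W_\gamma\simeq B$ and $W_\gamma$ is a complex reflection group.
\end{enumerate}
\end{prop}

\begin{proof}
We proceed in three steps.

\medskip

\emph{Step 1}: The equivariant Kuranishi family.

By universality and the absence of automorphisms, $G$ acts compatibly on $\sX$ and $\Def(X)$. A deformation of $X$ is equivariant exactly when its classifying map is $G$-invariant. So the restriction $\pi\colon\sX_B\to B$ to the fixed subspace $B=\Def(X)^G$ is the universal equivariant deformation. The space $B$ is smooth, since $\Def(X)$ is smooth and $G$ is finite.

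The generator $g$ acts on the line bundle $R^2\pi_*\OO$ by $\zeta^{-1}\neq1$, as it does so at the origin. Let $L$ be a polarization; one exists, because the tensor product of the $G$-translates of an ample line bundle is invariant. After shrinking $B$ to a small ball, $c_1(L)$ extends to an invariant class in $H^2(\sX_B,\Z)$. Its image in
\[
H^2(\sX_B,\OO)=H^0(B,R^2\pi_*\OO)
\]
is invariant, hence zero. Therefore $L$ extends, and the extension is unique since $R^1\pi_*\OO=0$. In particular, $\pi$ is projective.

Each fiber $X_s$ has rational singularities and is the image of a PSV $\tX_t$ under a bimeromorphic morphism. The symplectic form of $\tX_t$ descends to a reflexive form on $X_s$. This form is nondegenerate in codimension one, hence on the whole regular locus, and it extends to resolutions. The two varieties have the same numbers $h^i(\OO)$ and the same reflexive $2$-forms, so $X_s$ is a PSV. Finally, $g$ acts on $H^2(X_s,\OO)$ by $\zeta^{-1}$, so it multiplies the symplectic form by $\zeta$. This proves (i).

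\medskip

\emph{Step 2}: Construction of the coset $W\gamma$.

Let $a$ be the automorphism of $\Def(X)$ induced by $g$, so that $g$ maps $X_s$ to $X_{a(s)}$. Choose a dense $G$-invariant Zariski open subset $S^\circ\subset\Def(X)$ over which $f$ is \'etale and all the $\mu_t$ are isomorphisms. The lattices $H^2(X_s,\Z)_{\mathrm{tf}}$ form a local system $\mathbb H$ on $S^\circ$. By Theorem \ref{thm:namikawa}(c), $f^{-1}(S^\circ)$ is the smallest connected cover on which $\mathbb H$ becomes trivial.

Pullback by $g$ is an isomorphism $a^*\mathbb H\simeq\mathbb H$. Hence $a$ lifts to an automorphism $\hat a$ of this cover, which extends to $\Def(\tX)$ by normality. In the markings given by $\hat a(t)$ and $t$, the map
\[
g^*\colon H^2(X_{a(f(t))})\longrightarrow H^2(X_{f(t)})
\]
is an isometry $\gamma$ of $\Lambda$ which does not depend on $t$. It has the following properties.
\begin{itemize}
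\item It carries the period at $\hat a(t)$ to the period at $t$. So $\hat a$ is the action of $\gamma^{-1}$ on $(Q,[\sigma])$.
\item It normalizes $W$. Indeed, if $\hat aw=w'\hat a$, then computing the same map $g^*$ at the points $t$ and $wt$ gives $\gamma=w\gamma w'^{-1}$.
\item It has finite order. Indeed, $\hat a^d$ is a deck transformation and $g^d=1$, so $\gamma^d\in W$.
\item It agrees with $g^*$ on $\mu^*H^2(X)$, since these classes are restrictions of classes on $\sX$. In particular, $\gamma\sigma=\zeta\sigma$.
\end{itemize}
Changing the lift $\hat a$ replaces $\gamma$ by an arbitrary element of $W\gamma$.

\medskip

\emph{Step 3}: Computation of the fixed locus.

Set $V=H^{1,1}(\tX)$. The map
\[
v\longmapsto\Big[\sigma+v-\frac{q(v)}{2q(\sigma,\overline\sigma)}\,\overline\sigma\Big]
\]
identifies $(V,0)$ with $(Q,[\sigma])$. In this chart $W$ acts linearly, and $\gamma$ acts by $\phi=\zeta^{-1}\gamma|_V$. Thus $B$ is the germ of $(V/W)^\phi$ at the origin.

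Choose $\gamma$ in its coset so that $E=V^\phi=V\cap\Lambda_\zeta$ has maximal dimension. The fixed points of $\gamma$ on $Q$ near $[\sigma]$ are those in $\P(\Lambda_\zeta)$, so the chart identifies $(E,0)$ with $(\D_\gamma,[\sigma])$. We have $\Lambda_\zeta=E\oplus\C\sigma$ if $d\geq3$, and $\Lambda_\zeta=E\oplus\C\sigma\oplus\C\overline\sigma$ if $d=2$. Since $W$ fixes $\sigma$ and $\overline\sigma$, it follows that $W_\gamma=W_E$. Now (ii) follows from Lemma \ref{lem:LS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We recall a standard consequence of depth; cf.\ \cite[12.5.6]{KM92}. Let $Z$ be a Cohen--Macaulay variety, and let $j\colon U\hookrightarrow Z$ be an open subset whose complement has codimension at least three. Then restriction is an equivalence between the deformations of $Z$ and those of $U$ over any local Artin $\C$-algebra $A$. Indeed, $j_*\OO_U=\OO_Z$ and $R^1j_*\OO_U=0$. Given a deformation $U_A$, induction on the length shows that $P\mapsto j_*(\OO_{U_A}\otimes_AP)$ is an exact functor on finite $A$-modules. So $j_*\OO_{U_A}$ is flat over $A$ with reduction $\OO_Z$, and this construction is inverse to restriction.

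Let $X^\circ\subset X$ be the locus where $G$ acts freely, and set $Y^\circ=X^\circ/G$. Both $X$ and $Y$ are Cohen--Macaulay, and the complements of $X^\circ$ and $Y^\circ$ have codimension at least three. The \'etale $G$-torsor $X^\circ\to Y^\circ$ lifts uniquely to every infinitesimal deformation of $Y^\circ$. Passing successively from $Y$ to $Y^\circ$, $X^\circ$ and $X$, we see that taking the quotient by $G$ is an equivalence between equivariant infinitesimal deformations of $X$ and infinitesimal deformations of $Y$.

In particular, deformations of $Y$ have no infinitesimal automorphisms, so its Kuranishi family is universal. The family $\sX_B/G\to B$ is flat with fibers $X_s/G$, because the invariants form a direct summand. Its classifying map $B\to\Def(Y)$ is bijective on points with values in Artin rings, and hence is an isomorphism of germs. Parts (i) and (ii) now follow from Proposition \ref{prop:pair} and Lemma \ref{lem:fixed}.

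For (iii), note that the decomposition \eqref{eq:split} is preserved by $W$ and $\gamma$, and that $W$ acts trivially on the first summand. This summand contributes to $E$ the $\zeta$-eigenspace of $g^*$ on $H^{1,1}(X)$, whose dimension is $\dim\Deflt(Y)$ by \cite[Theorem 1.1]{DTX25}. On the second summand we have $f_i\circ\phi=\zeta^{-d_i}\varepsilon_if_i$, and we conclude by Lemma \ref{lem:LS}.
\end{proof}

\begin{rem}\label{rem:EPW}
A general EPW sextic in $\P^5$ is the quotient of an IHS fourfold by an antisymplectic involution which fixes a surface \cite{OG06}. So it is a PEV. It deforms to a smooth sextic, which is simply connected and therefore is not a PEV. Thus Theorem \ref{thm:local}(i) and Corollary \ref{cor:large} fail in dimension four. In that dimension our results describe in general only the deformations which lift to the cover.
\end{rem}

\section{Limits of PEVs}\label{sec:limit}

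Let $\sX^*\to C^*$ be as in Theorem \ref{thm:limit}, with fibers $X_t$ of dimension $2n$ and polarization $L$. Let $t$ be a local coordinate at $0$. We shrink $C$ around $0$ freely. We may then assume that the family is topologically locally trivial and has a simultaneous resolution. The spaces $H^2(X_t,\Q)$ form a subvariation $\mathbb V$ of the variation of Hodge structure of the resolution, with the same $(2,0)$-part. By the monodromy theorem, the local monodromy of $\mathbb V$ becomes unipotent after a finite base change.

By a \emph{minimal dlt model} we mean a normal variety $\sX$, projective over $C$ and birational to $\sX^*$ over $C^*$, with the following properties: the general fiber has canonical singularities, the central fiber $X_0$ is reduced, the pair $(\sX,X_0)$ is dlt, and $K_\sX\sim_\Q0$.

Such a model has $K_\sX\sim0$. Indeed, $K_\sX$ is trivial on the generic fiber, so it is linearly equivalent to a numerically trivial divisor supported on $X_0$. This divisor is a rational multiple of $X_0$, and the multiple is an integer because $X_0$ is reduced.

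\begin{lem}\label{lem:volume}
Assume that the local monodromy of $\mathbb V$ is unipotent, and let $\sX$ be a minimal dlt model. The monodromy is trivial if and only if $X_0$ is irreducible. In that case $X_0$ is a PSV.
\end{lem}

\begin{proof}
Let $\Omega$ generate $\omega_{\sX/C}$, and let $I(t)$ be the integral of $|\Omega_t|^2$ over the fiber at $t\neq0$. We estimate $I(t)$ in two ways.

A neighborhood of a smooth point of $X_0$ gives $I(t)\geq c>0$. On a log resolution of $(\sX,X_0)$, the form $\Omega\wedge dt/t$ has at most logarithmic poles, all of them in the central fiber. In a chart in which $t=\prod z_i^{b_i}$, let $a_i\geq0$ be the log discrepancy of the divisor $z_i=0$. Up to a constant, the contribution of this chart to $I(t)$ is at most the integral of $e^{-2\sum a_is_i}$ over the simplex
\[
\Big\{s_i\geq0,\ \sum b_is_i=-\log|t|\Big\}.
\]
Hence $I(t)=O(|\log|t||^{2n})$. If $X_0$ is irreducible, then the pair is plt, at most one $a_i$ vanishes, and $I(t)$ is bounded. If $X_0$ is reducible, then two of its components meet. At a general point of their intersection we have $t=z_0z_1$, and $\Omega$ is a unit times $d\log z_1\wedge dz_2\wedge\dots\wedge dz_{2n}$. So $I(t)\geq c\,|\log|t||$ in this case.

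On the other hand, let $\sigma$ generate the canonical extension of the Hodge line bundle $F^2\mathbb V$. By Schmid's norm estimates \cite{Sch73}, $q(\sigma_t,\overline\sigma_t)$ is comparable to $|\log|t||^b$, where $b$ is determined by the condition $h^{2,b}=1$ for the limit mixed Hodge structure. As $F^2$ has rank one, $b=0$ if and only if this structure is pure, that is, if and only if the monodromy is trivial. By the Fujiki relation, $\int|\sigma_t^n|^2$ is comparable to $|\log|t||^{nb}$.

Write $\sigma^n=u(t)\Omega$, with $u$ holomorphic on a punctured disc. By the estimates above, $u$ and $1/u$ grow at most like a power of $|\log|t||$. So $u$ extends to a unit at $0$, and $I(t)$ is comparable to $|\log|t||^{nb}$. This proves the equivalence.

Suppose now that $X_0$ is irreducible. By adjunction it is normal and klt with $K_{X_0}\sim0$, hence canonical. After a base change, which does not alter $X_0$, there is a semistable resolution $\sZ\to\sX$. By \cite{Ste76}, $\sigma$ is a section of $\Omega^2_{\sZ/C}(\log Z_0)$. Thus $\sigma$ is a regular relative form at the general point of $X_0$, and by the Hartogs theorem it is regular on the whole smooth locus of $\sX\to C$. Its restriction $\sigma_0$ to the regular locus of $X_0$ is closed. It is nondegenerate because $\sigma_0^n=u(0)\Omega_0$, and it extends to resolutions by \cite[Theorem 1.4]{GKKP11}. Finally, $h^1(\OO_{X_0})=0$ and $h^2(\OO_{X_0})=1$ by base change. So $\sigma_0$ is the only reflexive $2$-form up to a scalar, by Hodge duality \cite[Proposition 2.3]{DTX25}.
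\end{proof}

\begin{lem}\label{lem:unique}
Let $\sX$ and $\sX'$ be minimal dlt models with irreducible central fibers, each with a relatively ample $\Q$-Cartier divisor. Any isomorphism of the generic fibers which matches these divisors up to $\Q$-linear equivalence extends over $0$.
\end{lem}

\begin{proof}
Generators of the two relative canonical sheaves satisfy $\Omega'=t^k\Omega$ up to a unit. Both pairs are log canonical, so $\Omega\wedge dt/t$ and $\Omega'\wedge dt/t$ have at most simple poles along every divisor over the models. Looking along $X_0$ and $X_0'$ gives $k\geq0$ and $k\leq0$. Since the pairs are plt, the form $\Omega\wedge dt/t$ has exactly one polar divisorial valuation. Hence $X_0$ and $X'_0$ define the same valuation, and the birational map is an isomorphism in codimension one. It matches the ample divisors up to a multiple of the central fiber, so it is an isomorphism.
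\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]~

\medskip

\noindent(i) An extension as a family of covering pairs has Gorenstein total space with relatively trivial canonical sheaf. By inversion of adjunction \cite[Theorem 5.50]{KM98}, it is a minimal dlt model with irreducible central fiber. So the monodromy is finite by Lemma \ref{lem:volume}, and the extension is unique by Lemma \ref{lem:unique}. For the converse we may assume that the monodromy is trivial.

\medskip

\emph{Step 1}: Extension of the covering pair.

After a base change, a resolution of $\sX^*$ has a semistable model $\sZ\to C$. Its general fiber has a good minimal model, so by \cite[Theorem 1.1 and Section 2]{HX13} a relative MMP ends with a good minimal model $\sX'$. This is also an MMP for the pair $(\sZ,Z_0)$. Hence $\sX'$ is a $\Q$-factorial minimal dlt model, and its central fiber is irreducible by Lemma \ref{lem:volume}.

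The generic fiber of $\sX'$ is isomorphic in codimension one to a terminalization of the generic fiber of $\sX^*$. Pull back a member of a very ample multiple of $L$ to this terminalization, and let $H$ be the closure of its transform in $\sX'$. For small $\epsilon>0$ the pair $(\sX',\epsilon H)$ is klt with relatively big log canonical class. By \cite{BCHM10} it has a relative canonical model $\sX$, whose generic fiber is that of $\sX^*$.

The map $\sX'\dashrightarrow\sX$ is a crepant birational contraction. So the central fiber $X_0$ is the transform of $X_0'$, and $(\sX,X_0)$ is plt. By Lemma \ref{lem:volume}, $X_0$ is a PSV. The polarization extends to a relatively ample $\Q$-Cartier divisorial sheaf $\overline L$, and $g$ extends to $\sX$ by Lemma \ref{lem:unique}. It acts on $H^2(X_0,\OO)$ by $\zeta^{-1}$, so $(X_0,g)$ is a covering pair.

\medskip

\emph{Step 2}: The sheaf $\overline L$ is invertible after a further base change.

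Apply Theorem \ref{thm:namikawa} to $X_0$. After a finite base change we obtain, over a small disc, a locally trivial family of PSVs $\tX_t$ with bimeromorphic morphisms $\mu_t\colon\tX_t\to X_t$. This family is topologically trivial. So $\mu_t^*c_1(L_t)$ specializes to a class in $H^2(\tX_0,\Z)$, a multiple of which is pulled back from a line bundle on $X_0$. It is therefore the class of a line bundle which is numerically trivial over $X_0$. By the relative basepoint-free theorem \cite[Theorem 3.24]{KM98}, all large powers of this bundle descend to $X_0$. Hence it equals $\mu_0^*L_0$ for some line bundle $L_0$.

A power of $L_0$ extends to $\sX$, so the exponential sequence shows that $L_0$ extends to a line bundle $L'$ over a small disc. For $t\neq0$, the bundles $\mu_t^*L'_t$ and $\mu_t^*L_t$ have the same integral class. As $H^1(\OO)=0$, we get $L_t'\simeq L_t$. Thus $L'$ and $\overline L$ differ by a multiple of the principal divisor $X_0$, and $\overline L$ is invertible. It is $g$-invariant for the same reason.

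\medskip

\noindent(ii) Let $\Phi_d$ be the $d$-th cyclotomic polynomial, and set $\mathbb T=\ker\Phi_d(g^*)\subset\mathbb V$. The orthogonal complement of $\mathbb T$ is a polarizable integral variation of type $(1,1)$, so it has finite monodromy.

Let $\nu$ be the logarithm of a unipotent power of the local monodromy on $\mathbb T$. It is a rational nilpotent operator which is skew for $q$ and commutes with $g^*$. Since $d\notin\{2,3,4,6\}$, there is a primitive $d$-th root of unity $\xi\neq\zeta^{\pm1}$. The $\xi$-eigenspace of $g^*$ is orthogonal to $\sigma$, $\overline\sigma$ and $c_1(L)$, so the Hermitian form $q(x,\overline y)$ is negative definite on it. Hence $\nu$ vanishes on this eigenspace. The Galois conjugates of this eigenspace span $\mathbb T_\C$, so $\nu=0$.

\medskip

\noindent(iii) The hypotheses are preserved by finite base change. Let $\sX$ be the normalization of $\sY$ in the function field of $\sX^*$. By Abhyankar's lemma we may assume that $\sX\to\sY$ is unramified at the generic point of $Y_0$, hence quasi-\'etale. We may also assume that the monodromy is unipotent.

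The pair $(\sY,Y_0)$ is plt by inversion of adjunction, and $K_\sY\sim_\Q0$ since this holds on the generic fiber and $Y_0$ is irreducible. By \cite[Proposition 5.20]{KM98}, the pair $(\sX,X_0)$ is plt. The fiber $X_0$ is reduced and connected, and hence irreducible. By Lemma \ref{lem:volume} it is a PSV. As before, $g$ acts on $H^2(X_0,\OO)$ by $\zeta^{-1}$. So $(X_0,g)$ is a covering pair, and $Y_0=X_0/G$.
\end{proof}

\section{Moduli spaces of PEVs}\label{sec:moduli}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
We proceed in four steps.

\medskip

\emph{Step 1}: The moduli stack.

By \cite{Kol93}, a fixed multiple of the polarization is very ample on all the varieties in question, so they form a bounded family. In a flat projective family with a $G$-action, being a covering pair is a constructible condition, and it is open by Proposition \ref{prop:pair}(i). The usual construction with Hilbert schemes therefore gives an algebraic stack of finite type.

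This stack is Deligne--Mumford because PSVs have no vector fields. It is separated by Lemma \ref{lem:unique} and smooth by Proposition \ref{prop:pair}(i). Let $\sM$ be a connected component. Its coarse space $M$ exists by \cite{KeM97} and is a normal, irreducible, separated algebraic space.

\medskip

\emph{Step 2}: The period map and its local structure.

Let $\sM^\circ\subset\sM$ be a dense open substack over which the universal family is topologically locally trivial and has a simultaneous resolution. Over $\sM^\circ$, the lattices $\ker\Phi_d(g^*)\subset H^2(X,\Z)_{\mathrm{tf}}$ form a variation of Hodge structure $\mathbb T$. Let $T$ be one of its fibers, let $T_\zeta\subset T_\C$ be the $\zeta$-eigenspace of $g^*$, and set
\[
\D_T=\big\{[\omega]\in\P(T_\zeta)\mid q(\omega)=0,\ q(\omega,\overline\omega)>0\big\}.
\]
Let $\Gamma_0$ be the group of isometries of $T$ which commute with $g^*$.

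The lattice $T$ is orthogonal to the polarization, so it has signature $(2,*)$. If $d=2$, then $\D_T$ consists of two copies of a domain of type IV. If $d\geq3$, then $T_\zeta$ is isotropic for $q$ and has Hermitian signature $(1,*)$, so $\D_T$ is a ball. In both cases $\Gamma_0$ is an arithmetic group acting properly discontinuously, and $\Gamma_0\backslash\D_T$ is quasi-projective \cite{BB66}.

Let $m\in M$ be any point, represented by $(X,g,L)$. Proposition \ref{prop:pair}(ii) gives a neighborhood $U$ of $[\sigma]$ in $\D_\gamma$ and a finite surjection $u$ from $U$ onto a neighborhood of $m$. Let $U^\circ\subset U$ be the preimage of $\sM^\circ$. Over $U^\circ$, the maps $\mu_t^*$ embed $\mathbb T$ into the constant local system $\Lambda$. So $\mathbb T$ is constant on $U^\circ$, and its period map is the restriction of the inclusion $U\subset\P(\Lambda_\C)$. It therefore extends to a holomorphic embedding
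\[
\iota\colon U\longrightarrow\D_T .
\]
Let $(X_s,g)$ be a fiber over $U^\circ$. By \cite[Theorems 1.1 and 1.2]{DTX25}, $\dim\D_T$ is the dimension of the space of locally trivial equivariant deformations of $X_s$. This is at most $\dim\sM=\dim U$. Hence $\iota$ is an \emph{open} embedding.

It follows that the period map extends to a holomorphic map with discrete fibers
\[
P\colon M\longrightarrow\Gamma_0\backslash\D_T .
\]
By Borel's theorem \cite{Bor72}, applied to a finite cover with level structure, $P$ is algebraic on a dense open subset. So it is algebraic.

\medskip

\emph{Step 3}: The map $P$ is finite.

It suffices to check the valuative criterion of properness for punctured curves which lie in the image of $\sM^\circ$. After a finite base change, such a curve carries a polarized family of covering pairs. Suppose that its image under $P$ has a limit in $\Gamma_0\backslash\D_T$. Then the local monodromy of $\mathbb T$ lies in the stabilizer of a point of $\D_T$, so it is finite. The orthogonal complement of $\mathbb T$ has type $(1,1)$, so its monodromy is finite as well. By Theorem \ref{thm:limit}(i), the curve has a limit in $M$. Thus $P$ is proper, and hence finite.

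\medskip

\emph{Step 4}: Conclusion.

Let $Z\subset M\times\D_T$ be the reduced fiber product over $\Gamma_0\backslash\D_T$. It is finite over $\D_T$ by Step 3. Given $(m,p)\in Z$, choose $U$, $u$ and $\iota$ as in Step 2, with $\iota([\sigma])=p$. Near $(m,p)$, the space $Z$ is the union of the sets
\[
\big\{\big(u(t),\delta\,\iota(t)\big)\mid t\in U\big\},
\]
where $\delta$ runs over the finite stabilizer of $p$ in $\Gamma_0$. Since $\iota$ is an open embedding, each of these sets is the graph of a holomorphic map defined near $p$. Therefore the normalization $Z^\nu$ is finite and \'etale over $\D_T$. The components of $\D_T$ are simply connected, so $Z^\nu$ is a finite disjoint union of copies of them.

The group $\Gamma_0$ acts on $Z^\nu$. The map $\Gamma_0\backslash Z^\nu\to M$ is finite and generically bijective, so it is an isomorphism because $M$ is normal. Since $M$ is connected, $\Gamma_0$ permutes the components of $Z^\nu$ transitively. Let $\D$ be one of them and let $\Gamma$ be its stabilizer. Then $\Gamma$ has finite index in $\Gamma_0$, and $M\simeq\Gamma\backslash\D$.

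Finally, if $d\notin\{2,3,4,6\}$, then $M$ is proper by Theorem \ref{thm:limit}(i) and (ii). Being quasi-projective, it is projective.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Deformations in the large}

\begin{proof}[Proof of Corollary \ref{cor:large}]
By joining any two points of $S$ by a curve, we may assume that $S$ is a smooth curve. By Theorem \ref{thm:local}(i), the fibers over a nonempty analytic open subset are PEVs of index $d$.

The family is defined over a countable algebraically closed field $k$, and this open subset contains a point which is generic over $k$. The covering pair of the corresponding fiber spreads out over a variety dominating $S$. Taking a multisection, we obtain a finite cover $S'\to S$ and a family of covering pairs over a dense open subset of $S'$ whose quotient is the pullback of $\sY$. Theorem \ref{thm:limit}(iii) applies at each of the remaining points of $S'$.
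\end{proof}

\subsection{Smoothing the cover}

A projective symplectic variety is smoothable if and only if its $\Q$-factorial terminalization is smooth \cite[Corollary 2]{Nam06}. For covering pairs there is one further obstruction, and it is numerical. We use the MBM classes of \cite{AV15}. They are invariant under deformation, and a nef and big class on an IHS manifold is ample if and only if it is orthogonal to no MBM class of type $(1,1)$.

\begin{prop}
Let $(X,g,L)$ be a polarized covering pair, and let $\gamma$ be as in Proposition \ref{prop:pair}. Then $X$ has a smooth equivariant small deformation if and only if $\tX$ is smooth and no MBM class is orthogonal to both $\mu^*c_1(L)$ and $\Lambda_\zeta$.
\end{prop}

\begin{proof}
The equivariant small deformations of $X$ are the varieties $X_{f(t)}$ with $t\in\D_\gamma$ near $[\sigma]$. A crepant birational morphism onto a smooth variety is an isomorphism. So $X_{f(t)}$ is smooth if and only if $\tX_t$ is smooth and $\mu^*c_1(L)$ is ample on it. By local triviality, the first condition means that $\tX$ is smooth. As smoothness is open, we may test the second condition at a very general $t$. There the integral $(1,1)$-classes are exactly the integral classes orthogonal to $\Lambda_\zeta$.
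\end{proof}

\subsection{Flat deformations of $\Sym^n(S)/G$}

Let $S$ be a K3 surface with rational double points and a purely nonsymplectic automorphism $g$ of order $d$. Let $\widetilde S$ be its minimal resolution, with exceptional root lattice $R$. For $n\geq3$, consider $X=\Sym^n(S)$ and $Y=X/G$.

Here $\tX=\Hilb^n(\widetilde S)$ and $N_\Q=R_\Q\oplus\Q e$, where $2e$ is the class of the Hilbert--Chow divisor. The Namikawa--Weyl group is $W(R)\times\{\pm1\}$. Since $g$ lifts to $\tX$, the coset $W\gamma$ contains the natural action of $g$ on $\Lambda$, which fixes $e$. We give two instances of Theorem \ref{thm:local}(iii).

\begin{enumerate}[(1)]
\item Let $S$ be smooth and let $g$ be an Enriques involution. The only basic invariant has degree $2$ and $\varepsilon=1=\zeta^2$. So $\dim\Def(Y)=11$, whereas $\dim\Deflt(Y)=10$. In the extra direction $e$ does not remain of type $(1,1)$, and the singularities of $X$ along the diagonal are smoothed.

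\item Let $S$ be the Weierstrass surface $y^2=x^3+t^5p(t)$, with $p$ general of degree $7$, and let $g$ multiply $x$ by a cube root of unity. Then $d=3$ and $R=E_8$. The diagram $E_8$ has no automorphisms, so all $\varepsilon_i$ equal $1$. The degrees of $W$ which are divisible by $3$ are $12$, $18$, $24$ and $30$. Hence $\Deflt(Y)$ has codimension four in $\Def(Y)$, and $W_\gamma$ is the centralizer of a regular element of order three in $W(E_8)$, namely the Shephard--Todd group $G_{32}$ \cite{Spr74}.
\end{enumerate}

\subsection{Terminal PEVs with nonrigid singularities}

Every flat deformation of a $\Q$-factorial terminal projective symplectic variety is locally trivial \cite{Nam06}. The corresponding statement for PEVs is false.

\begin{prop}
For every $n\geq3$ there is a $\Q$-factorial terminal primitive Enriques variety $Y$ of dimension $2n$ with $\dim\Def(Y)=20$ and $\dim\Deflt(Y)=19$.
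\end{prop}

\begin{proof}
Let $S$ be the minimal resolution of a double plane branched along a sextic with one node. Let $h$ be the pullback of a line and let $A$ be the exceptional curve. A line in $\Hilb^n(A)\simeq\P^n\subset\Hilb^n(S)$ is dual to a multiple of the primitive class $\delta=2A-e$. We have
\[
q(h)=2,\qquad q(h,\delta)=0,\qquad q(\delta)=-2n-6,\qquad q(\delta,\Lambda)=2\Z .
\]
Let $\tX$ be a very general small deformation of $\Hilb^n(S)$ on which $h$ and $\delta$ remain of type $(1,1)$. Then $\NS(\tX)_\Q=\langle h,\delta\rangle$, the class $h$ is still semiample, and the Lagrangian $\P^n$ persists by \cite{Voi92}. So $h$ defines a nontrivial birational contraction $\mu\colon\tX\to X$ with $N=\Z\delta$. The reflection in $\delta$ is not integral. Hence $W$ is trivial, $\mu$ is small, and $X$ is terminal.

By Theorem \ref{thm:namikawa}, $(X,h)$ is a limit of polarized IHS manifolds of $\mathrm{K3}^{[n]}$-type and Picard number one. Each of these has an involution which fixes $h$ and acts by $-1$ on $h^\perp$ \cite[Proposition 4.3]{Deb22}. By Lemma \ref{lem:unique}, this involution specializes to an antisymplectic involution $g$ of $X$. The rational subspace $\ker(\gamma+1)$ contains the periods of these manifolds, so it equals $h^\perp$. For $Y=X/\langle g\rangle$, Theorem \ref{thm:local} now gives $\dim\Def(Y)=20$ and $\dim\Deflt(Y)=19$.

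The involution $g$ acts on $\Cl(X)_\Q=\langle h,\delta\rangle$ by an isometry which fixes $h$. If it fixed $\delta$, then it would lift to $\tX$, and $\gamma$ would fix $\delta$, which is not the case. So $\Cl(Y)_\Q=\Q h$, and $Y$ is $\Q$-factorial.

It remains to see that $Y$ is terminal. An exceptional divisor over $Y$ has log discrepancy $a/r$, where $a$ is the log discrepancy of an exceptional divisor $F$ over $X$ lying above it and $r\in\{1,2\}$ is the ramification index. If $r=1$, then $a/r>1$ because $X$ is terminal. If $r=2$, then $g$ fixes the center of $F$ on $X$ pointwise. By the functoriality of the pullback of reflexive forms \cite{Keb13}, $\sigma$ pulls back to zero on any smooth variety mapping to this center. So the center of $F$ on $\tX$ is isotropic and has codimension at least $n$. Since $\tX$ is smooth and $\mu$ is crepant, we get $a/r\geq n/2>1$.
\end{proof}

\end{document}
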